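\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\Oc}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Rank two Brill-Noether loci with any number of sections]{Rank two Brill-Noether loci with any number of sections on a general $\nu$-gonal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

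\begin{abstract}
We classify the irreducible components of the Brill-Noether locus of stable rank $2$ bundles of degree $d\le 2g-2$ with at least $k$ sections on a general $\nu$-gonal curve of genus $g$. For $\nu=3$ we do so for all $k$ and $d$. For $\nu\ge4$ we do so when $k\le 3$ or $d\le g+2k-7$, the latter meaning that the Clifford index is less than $(g-2)/2$. All the components are generically smooth, and we give their dimensions and general members. The bound is sharp: on a general tetragonal curve of even genus, exponentially many components of a new kind appear for $d=g+2k-6$ and $4\mid k$.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and let $U^s_C(2,d)$ be the moduli space of stable bundles of rank $2$ and degree $d$ on $C$. For $k\ge1$, the {\em Brill-Noether locus} $B^k_d\subseteq U^s_C(2,d)$ is the determinantal subscheme of bundles $\F$ with $h^0(\F)\ge k$. Put $i:=k+2g-2-d$. For $i\ge 1$, every component of $B^k_d$ has dimension at least $\rho^k_d:=4g-3-ki$. Passing to the {\em residual} bundle $\omega_C\otimes\F^*$ identifies $B^k_d$ with $B^i_{4g-4-d}$, so it is enough to consider $d\le 2g-2$.

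The locus $B^1_d$ was studied by Sundaram \cite{Sun} and Laumon \cite{Lau}. Teixidor i Bigas \cite{Te} showed that $B^2_d$ is irreducible on a general curve, and that extra components come from special pencils. For a general curve with such a pencil, Choi, Flamini and Kim proved the following.

\begin{theorem}[\cite{CFK1}]\label{thm:CFK}
Let $C$ be a general $\nu$-gonal curve, with $3\le\nu\le\frac{g+8}{4}$, and let $2\nu+2\le d\le g-3$. Then $B^2_d$ has exactly two reduced components of dimension at least $\rho^2_d$. They are $B_{\rm reg}$, of dimension $2d-3$, and $B_{\rm sup}$, of dimension $d+2g-2\nu-2$.
\end{theorem}

The same authors completed the case $k=2$ in \cite{CFK2}. In \cite{CFK3} they treat $k=3$. They construct the components called $X_1,X_2,X_3$ below in various ranges of $g,\nu,d$, and leave other ranges undecided.

Here we let $k$ be arbitrary. The answer involves the numbers
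\begin{align*}
\rho_a&:=\rho^k_d+(k-a)(i-2\nu+a),\\
\epsilon_j&:=g+1-d+(\nu-1)(k-3)-(\nu-3)j,\\
\sigma_{j,t}&:=2d-2t-g-2-\nu(j+k-3),\qquad s_{j,t}:=2(\nu j+t)-d,
\end{align*}
and the two conditions
\begin{itemize}
\item[$(D_1)$] $d>2\nu(k-1)$;
\item[$(D_2)$] $d\ge\nu(k-2)+3$ if $k$ is even, and $d>\nu(k-1)$ if $k$ is odd.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $C$ be a general $\nu$-gonal curve of genus $g$, with $3\le\nu\le\frac{g+1}{2}$. Let $k\ge1$ and $d\le 2g-2$, and assume that
$$\nu=3,\qquad\text{or}\qquad k\le3,\qquad\text{or}\qquad d\le g+2k-7.$$
Then $B^k_d$ is generically smooth, and its components are exactly the following.
\begin{enumerate}
\item[(i)] For $a=1,2$, a component $X_a$ of dimension $\rho_a$. It occurs if and only if $(D_a)$ holds and either $k=a$, or $k>a$ and $i\ge2\nu-a$.
\item[(ii)] A locus $X_3$ of dimension $\rho_3$. It occurs if and only if $k\ge3$ and $\rho_3\ge0$ (for $\nu\ge4$) or $\rho_3\ge g$ (for $\nu=3$).
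\item[(iii)] If $k\ge3$, a locus $Y_{j,t}$ of dimension $\rho_3+\epsilon_j$ for each pair of integers $(j,t)$ with
\begin{equation}\label{eq:jt}
t\ge0,\qquad \epsilon_j\ge0,\qquad\sigma_{j,t}\ge0,\qquad s_{j,t}>0.
\end{equation}
\item[(iv)] If $\nu=3$ and $a=1,2$, the residual of $X_a\subseteq B^i_{4g-4-d}$, of dimension $\rho_{6-a}$. It occurs if and only if $k\ge6-a$ and $(D_a)$ holds with $(i,4g-4-d)$ in place of $(k,d)$.
\end{enumerate}
The loci in {\rm (ii)} and {\rm (iii)} are irreducible if $\rho_3>0$, resp.\ $\sigma_{j,t}>0$. Otherwise they have one component for each point of a finite scheme of line bundles, described in Theorem \ref{thm:main2}.
\end{theorem}

For $k=2$ one has $X_1=B_{\rm sup}$ and $X_2=B_{\rm reg}$. For general trigonal curves the theorem settles the problem in rank $2$ completely.

The inequality $d\le g+2k-7$ says that the Clifford index $\frac d2-k+2$ is less than $\frac{g-2}{2}$. On a general curve of genus $g$, no stable bundle with $k\ge4$ is in this range, by the rank $2$ Mercat conjecture proved by Bakker and Farkas \cite{BF}. Thus the theorem describes the bundles of small Clifford index which the pencil creates. We do not classify the components for $\nu\ge4$, $k\ge4$ and $d\ge g+2k-6$. We do show that the list above cannot be extended to that range. For $\nu=4$, $g$ even, $4\mid k$ and $d=g+2k-6$, there are exponentially many further components, of $\lfloor g/8\rfloor$ different dimensions (Proposition \ref{prop:sharp}).

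Our main tool is the direct image $f_*\F$ under the gonal map $f$, as in the theory of splitting loci of line bundles \cite{Lar,CJ,LLV}. We call the number of its summands of non-negative degree the {\em width} of $\F$. Bundles of width at most $3$ can be described by line bundles, and we classify them in all degrees. For $\nu=3$, residuation then gives the rest. For $\nu\ge4$ we bound the degree of bundles of larger width by specializing to a curve on an elliptic K3 surface. That step uses the kernel sheaves of Lazarsfeld \cite{Laz}. K3 surfaces were applied to rank $2$ bundles in \cite{BF}, and elliptic ones to line bundles on $\nu$-gonal curves in \cite{FFR}.

We write $\Oc(m)$ for line bundles on $\PP^1$, and $\hom$, $\ext^1$ for the dimensions of $\Hom$, $\Ext^1$. For basic facts on Quot schemes and families of sheaves we refer to \cite{HL}.

\section{Preliminaries}

Throughout, $f:C\to\PP^1$ is a general cover of degree $\nu\ge3$ and genus $g\ge2\nu-1$, and $A:=f^*\Oc(1)$. The curve $C$ has gonality $\nu$. Subtracting general points, we see that a line bundle $M$ satisfies
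\begin{equation}\label{eq:gon}
h^0(M)\ge2\ \Longrightarrow\ \deg M\ge\nu+h^0(M)-2.
\end{equation}

\subsection{Line bundles on general $\nu$-gonal curves}
For a bundle $V$ on $\PP^1$ put $u(V):=\ext^1(V,V)$. We call $V$ {\em balanced} if $u(V)=0$, that is, if the degrees of its summands differ by at most $1$. If $V$ has rank $\nu$, let $\Sigma_V$ be the locus of line bundles $G$ on $C$ with $f_*G\cong V$.

\begin{theorem}\label{thm:HBN}
{\rm (a)} {\rm(\cite{Lar})} For every line bundle $G$, the map $H^1(\Oc_C)\to\Ext^1(f_*G,f_*G)$ is surjective. So $G\mapsto f_*G$ is a smooth morphism from $\Pic(C)$ to the stack of bundles on $\PP^1$.

{\rm (b)} {\rm(\cite{Lar,CJ,LLV})} $\Sigma_V$ is non-empty if and only if $u(V)\le g$. It has pure dimension $g-u(V)$, and it is irreducible if $u(V)<g$.

{\rm (c)} {\rm(\cite[Theorem 1]{CJLLV})} If $V$ has at least two summands of non-negative degree, the general member of each component of $\Sigma_V$ is base point free.
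\end{theorem}

Let $\G^r(e,m)$ be the relative Quot scheme of pairs $(G,I)$, where $G\in\Pic^e(C)$ and $I\subseteq f_*G$ is a subsheaf of rank $r$ and degree $m$. Put
$$\lambda=\lambda(r,e,m):=g-r(g-1-e+r)-\nu m.$$

\begin{lemma}\label{lem:G}
Let $1\le r\le3$. Then $\G^r(e,m)$ is smooth of pure dimension $\lambda$, and irreducible if $\lambda>0$. It is non-empty if and only if $\lambda\ge0$ (for $r<\nu$) or $\lambda\ge g$ (for $r=\nu$). At the general point of each component:
\begin{enumerate}
\item[(a)] $I$ is balanced, and $R:=f_*G/I$ is a balanced bundle, or the structure sheaf of a reduced divisor if $r=\nu$;
\item[(b)] $G$ is general in a component of some $\Sigma_V$;
\item[(c)] if $r\ge2$, then $f^*I\to G$ is surjective and $G$ is not a power of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak S$ be the stack of exact sequences $0\to I\to V\to R\to0$ on $\PP^1$ with these ranks and degrees and with $V$ locally free. We have $\chi(I,R)=\lambda-g$, and $\mathfrak S$ is empty exactly when $r=\nu$ and $\lambda<g$. Suppose that it is not empty. It is open in a vector bundle stack over a product of two stacks of coherent sheaves on $\PP^1$. Hence it is smooth and irreducible of dimension $\chi(I,R)-\nu^2$, and its general point satisfies (a). By Theorem \ref{thm:HBN}(a), the map $\G^r(e,m)\to\mathfrak S$ is smooth of relative dimension $g+\nu^2$. This gives smoothness, the dimension and (a).

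Let $V$ be the middle term of a general point of $\mathfrak S$. The sequences with middle term $V$ form an open substack $[\Quot(V)/\Aut V]$. So $\Quot(V)$ is irreducible of dimension $\chi(I,R)+u(V)$. Moreover a dense open subset of $\G^r(e,m)$ is fibred over $\Sigma_V$ with this fibre, which gives (b).

If $\Hom(I,R)=0$, then $V=I\oplus R$ and $u(V)=g-\lambda$. If $\Hom(I,R)\ne0$, we use $\dim\Quot(V)\le\hom(I,R)$, which says $u(V)\le\ext^1(I,R)$. This is $0$ for $r=\nu$. For $r<\nu$, all summands of $I^*\otimes R$ have degree at least $-2$, and at most $(r-1)(\nu-r-1)<g$ of them have degree $-2$. So $u(V)<g$ and $\lambda>0$ whenever $\Hom(I,R)\neq 0$. Theorem \ref{thm:HBN}(b) now gives non-emptiness and irreducibility.

Let $r\ge2$. The pairs for which $f^*I\to G$ is not surjective come from $C\times\G^r(e-1,m)$, of dimension $\lambda-r+1<\lambda$. Finally, either $u(V)<g$ and $G$ moves, or the balanced bundle $I$ consists of the $r$ highest summands of $V$. The latter is impossible for a power of $A$. Indeed $h^0(A)=2$, so the two highest summands of $f_*\Oc_C$ differ by at least $2$.
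\end{proof}

For $\G^1(0,0)$ the lemma says that $f_*\Oc_C/\Oc$ is balanced. This gives Ballico's equality \cite{Ba}
\begin{equation}\label{eq:ballico}
h^0(A^m)=m+1\qquad\text{for }0\le m(\nu-1)\le g.
\end{equation}

\subsection{Segre invariant and elementary transformations}
The {\em Segre invariant} $s_1(\F)$ is the minimum of $\deg\F-2\deg N$ over all line subbundles $N\subset\F$. So $\F$ is stable if and only if $s_1(\F)>0$.

The bundles $\F\supseteq\F'$ in which a given $\F'$ has colength $t$ form a smooth irreducible family of dimension $2t$. A general one is determined by $t$ general points $p$ and general lines $\ker(\F'_p\to\F_p)$. The next lemma is of a standard kind (cf.\ \cite{LN,Te}).

\begin{lemma}\label{lem:elm}
Let $\F\supset\F'$ be general of colength $t\ge1$.
\begin{enumerate}
\item[(a)] For a given line bundle $M$, one has $h^1(\F\otimes M)=\max\{0,h^1(\F'\otimes M)-t\}$. Equivalently, $h^0(\F\otimes M)=\max\{h^0(\F'\otimes M),\chi(\F\otimes M)\}$.
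\item[(b)] If $\F'$ has the form $N\oplus N$, then $\F$ is stable if and only if $t\ge3$. Otherwise $\F$ is stable if and only if $s_1(\F')+t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each general line imposes one condition on the sections of $\omega_C\otimes(\F'\otimes M)^*$, as long as any remain. This gives (a).

Let $N\subset\F'$ be a line subbundle containing $m$ of the $t$ lines, and put $x:=\deg\F'-2\deg N$. Its saturation destabilizes $\F$ if and only if $x+t\le2m$. So the conditions in (b) are necessary.

Suppose that such an $N$ exists for general lines. If $m=0$, then $s_1(\F')+t\le0$. If $m\ge1$, the subbundles move in a family of dimension at least $m$. So the line bundle $N^{-1}\otimes(\F'/N)$, of degree $x$, has $h^0\ge m\ge x$. By \eqref{eq:gon} we get $m=1$. Thus there are infinitely many such $N$, and either $x=0$ and $t\le2$, or $x=t=1$.

If $x=0$, three of these subbundles force $\F'\cong N\oplus N$. If $x=1$, take four of them. Then $N_a$ and $N_b$ meet over a single point $p_{ab}$, and $p_{12}+p_{34}\sim p_{13}+p_{24}\sim p_{14}+p_{23}$. Since $C$ is not hyperelliptic, these divisors are equal, and we may assume $p_{12}=p_{13}=p$. Then $N_1\oplus N_2$ contains $N_3$, so it has the form $N\oplus N$. Hence $\F'\cong N\oplus N(p)$ and $s_1(\F')+t=0$.
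\end{proof}

\subsection{The width of a bundle}
Let $h^0(\F)=k$. Let $W\subseteq f_*\F$ be the sum of the summands of non-negative degree, and put $Q:=f_*\F/W$. The {\em width} of $\F$ is the rank $a$ of $W$, and $w:=\deg W=k-a$. A direct computation gives
\begin{equation}\label{eq:rho}
\rho_a=4g-3+\chi(W,Q)=4g-3-a(2g-2-d)-2\nu w-a^2.
\end{equation}
We shall often use the condition
\begin{itemize}
\item[$(\dagger)$] $W$ is balanced, and either $w=0$ or all summands of $Q$ have degree $\le-2$.
\end{itemize}

\begin{lemma}\label{lem:width}
Let $k,i\ge1$.
\begin{enumerate}
\item[(a)] The general member of every component of $B^k_d$ has $h^0=k$.
\item[(b)] If $\F\in B^k_d$ has $h^0(\F)=k$ and width $a$, then $\dim_\F B^k_d\ge\rho_a$.
\item[(c)] If moreover $(\dagger)$ holds, then $\dim T_\F B^k_d=\rho_a+\ext^1(\mathcal N,\F)$, where $\mathcal N:=\ker(f^*W\to\F)$.
\end{enumerate}
\end{lemma}

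\begin{proof}
(a) Suppose $h^0(\F)>k$. Consider the bundles $\F^+$ with $\F\supset\F^-\subset\F^+$, both inclusions of colength one. They form an irreducible family which contains $\F$, and all have at least $k$ sections. By Lemma \ref{lem:elm}(a) the general one has $h^0(\F)-1$ sections. So $\F$ is not general in a component.

(b) \'Etale locally on $U^s_C(2,d)$, form the relative Quot scheme of subsheaves of $f_*\F$ with the rank and degree of $W$. At $(\F,W)$ it has dimension at least $4g-3+\chi(W,Q)$. It maps to $B^k_d$ because $\chi(W)=k$. The map is unramified at $(\F,W)$ because $\Hom(W,Q)=0$.

(c) The tangent space is the kernel of the composition
$$\Ext^1(\F,\F)\to\Ext^1(f^*W,\F)=\Ext^1(W,f_*\F)\to\Ext^1(W,Q)\to\Hom(H^0(W),H^1(Q)).$$
The first map has cokernel $\Ext^1(\mathcal N,\F)$. The second is bijective because $W$ is balanced. The third is dual to the multiplication $H^0(W)\otimes H^0(Q^*(-2))\to H^0(W\otimes Q^*(-2))$, which is surjective by $(\dagger)$. Now apply \eqref{eq:rho}.
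\end{proof}

\section{The main result}

The following statement adds to Theorem \ref{thm:main} a description of the general members.

\begin{theorem}\label{thm:main2}
Under the hypotheses of Theorem \ref{thm:main}, the components of $B^k_d$ are generically smooth and are those listed there. Their general members $\F$ have $h^0(\F)=k$ and are as follows, with $W$ balanced of degree $w$.
\begin{enumerate}
\item[(i)] For $X_1$, a general extension $0\to A^{k-1}\to\F\to L\to0$ with $L$ general. For $X_2$, a general bundle containing $f^*W$, where $W$ has rank $2$ and $w=k-2$.
\item[(ii)] For $X_3$, the cokernel of $G^{-1}\to f^*W$, where $w=k-3$ and $(G,W^*)$ is general in a component of $\G^3(d-\nu w,-w)$.
\item[(iii)] For $Y_{j,t}$, a general bundle containing with colength $t$ the cokernel of $G^{-1}\to f^*W$, where $w=k-3$. Here $(G,I)$ is general in a component of $\G^2(d-t-\nu w,j-w)$, and the map comes from a general surjection $W^*\to I$, with $W$ of rank $3$.
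\item[(iv)] For $\nu=3$, the residuals of the bundles in {\rm(i)}.
\end{enumerate}
In {\rm(ii)} and {\rm(iii)}, the components of the locus correspond bijectively to those of $\G^3$ and $\G^2$, which have dimension $\rho_3$ and $\sigma_{j,t}$ respectively.
\end{theorem}

In Sect.\ \ref{ss:K3} we bound the width. The components are constructed in Sect.\ \ref{ss:X12} and \ref{ss:X3}. The proof of both theorems is completed in Sect.\ \ref{ss:noother}.

\begin{remark}
One has $2\sigma_{j,t}+2t+s_{j,t}=\rho_3+2$. For $\nu=3$, $k\geq 3$ and $d=g+2k-5$, all $\epsilon_j$ vanish and $\rho_3=g-3$. The $Y_{j,t}$ then correspond to the pairs $(\sigma,t)$ of non-negative integers with $2\sigma+2t\le g-2$ and $\sigma+2t\equiv g+k\pmod 3$. So the number of components grows like $g^2/24$.
\end{remark}

\subsection{Bundles of width at least four}\label{ss:K3}

\begin{proposition}\label{prop:K3}
Let $\nu\ge4$ and $k\ge4$, and let $\F$ be semistable of rank $2$ and degree $d\le2g-2$. If $f_*\F$ has a subsheaf of rank at least $4$ and Euler characteristic at least $k$, then $d\ge g+2k-6$.
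\end{proposition}

\begin{proof}
{\em Step 1: specialization.} In a one-parameter family of smooth covers, a semistable bundle has a semistable limit (Langton), and a subsheaf of its direct image has a flat limit. The space of covers is irreducible, and only finitely many values of $d$ and $k$ occur. So it suffices to prove the statement for one smooth cover.

There is a K3 surface $S$ with $\Pic(S)=\mathbb ZC\oplus\mathbb ZF$, where $C$ is a smooth curve of genus $g$, $F$ is a fibre of an elliptic fibration $\pi:S\to\PP^1$, and $C\cdot F=\nu$ (see \cite[Sect.\ 4]{JK} or \cite[Sect.\ 3.1]{FFR}). For the rest of the proof we take $f=\pi|_C$.

Let $a$ be the larger of $4$ and the width of $\F$. Let $W$ be the sum of the $a$ highest summands of $f_*\F$, and put $w:=\deg W$. Among subsheaves of rank at least $4$, $W$ has maximal Euler characteristic. So $a+w\ge k$ and $w\ge0$. Moreover $W$ is globally generated if $a>4$. Put $\beta:=a-\chi(\F)\ge a$. It suffices to prove
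\begin{equation}\label{eq:goal}
a+\beta+2w\le g+4.
\end{equation}

Suppose that we find decompositions $a=a_1+a_2$, $\beta=\beta_1+\beta_2$, $w=w_1+w_2$ with $a_1\ge a_2$ and
\begin{equation}\label{eq:two}
a_h\beta_h+\nu w_h\le g\qquad(h=1,2).
\end{equation}
Adding these and using $\nu w\ge4w$ gives $2(a+\beta+2w)\le2g+8-\Delta$, where
$$\Delta:=\sum_h(a_h-2)(\beta_h-2)=\tfrac12(a-4)(\beta-4)+\tfrac12(a_1-a_2)(\beta_1-\beta_2).$$
So \eqref{eq:goal} holds if $\Delta\ge0$, and in particular if $\beta_1\ge\beta_2$.

\smallskip
{\em Step 2: sheaves on $S$.} Let $\Gamma$ be the generic fibre of $\pi$, a genus one curve over $\kappa=\CC(\PP^1)$. Every sheaf on $\Gamma$ extends to $S$, so its degree is divisible by $\nu$.

Let $\E$ be a torsion free sheaf on $S$, with Mukai vector $v(\E)=(r,xC+yF,b)$, where $b=\chi(\E)-r$. If $\E|_\Gamma$ is stable over $\kappa$, then $\E$ is simple. Mukai's inequality $v(\E)^2\ge-2$ \cite{Mu} then reads
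\begin{equation}\label{eq:mukai}
rb\le x^2(g-1)+\nu xy+1.
\end{equation}

A subsheaf of a trivial bundle on $\Gamma$ has degree $\le0$, and it is a trivial subbundle if its degree is $0$. Hence, if $\K|_\Gamma$ lies in a trivial bundle and has no sections, then
\begin{equation}\label{eq:neg}
\text{every non-zero subsheaf of $\K|_\Gamma$ has degree }\le-\nu.
\end{equation}
This applies to $\K=\ker(\pi^*W_0\to\F_0)$ whenever $\F_0$ is a bundle on $C$ and $W_0\subseteq f_*\F_0$.

For instance, let $L$ be a line bundle on $C$, and let $W_0\subseteq f_*L$ have rank $a_0\geq 1$ and degree $w_0$. Let $L_0\subseteq L$ be the image of $f^*W_0$. Then $v(\K)=(a_0,w_0F-C,a_0-\chi(L_0))$, and $\K|_\Gamma$ has degree $-\nu$, so it is stable by \eqref{eq:neg}. From \eqref{eq:mukai} we get
\begin{equation}\label{eq:line}
a_0(a_0-\chi(L))+\nu w_0\le g,
\end{equation}
which also holds for $W_0=0$.

\smallskip
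{\em Step 3: the degenerate case.} Suppose that $W_1:=W\cap f_*N$ has rank $a_1\ge a/2$ for some line subbundle $N\subset\F$. Put $L:=\F/N$, so that $W_2:=W/W_1\subseteq f_*L$. By \eqref{eq:line}, the inequalities \eqref{eq:two} hold with $\beta_1=a_1-\chi(N)$ and $\beta_2=a_2-\chi(L)$. Semistability gives $\beta_1\ge\beta_2$, and we are done.

From now on assume that there is no such $N$. We shall not use semistability again. Replacing $\F$ by the image of $f^*W$ can only increase $\beta$, so we may assume that there is an exact sequence
$$0\to\K\to\pi^*W\to\F\to0,\qquad v(\K)=(a,wF-2C,\beta).$$
If $\K|_\Gamma$ is stable, then $a\beta+2\nu w\le4g-3$ by \eqref{eq:mukai}. Since $(a-4)(\beta-4)\ge0$, this implies \eqref{eq:goal}.

\smallskip
{\em Step 4: the unstable case.} If $\K|_\Gamma$ is not stable, it has a subsheaf of degree $-\nu$ and rank at least $a/2$. Choose one of maximal rank $a_1$ and extend it to a saturated subsheaf $\K_1\subset\K$. Put $\K_2:=\K/\K_1$ and write $v(\K_h)=(a_h,w_hF-C,\beta_h)$. By \eqref{eq:neg} and the maximality of $a_1$, both $\K_h|_\Gamma$ are stable. So \eqref{eq:two} holds, and we may assume $\beta_1<\beta_2$. In particular $\beta_2>2$.

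Let $W'\subseteq W$ be the smallest subbundle with $\K_1\subseteq\pi^*W'$, of rank $a'$ and degree $w'$. Put $\E:=\pi^*W'/\K_1$. Since $a'\ge a/2$, the map $f^*W'\to\F$ has rank $2$. So $\E|_\Gamma$ surjects onto $\F|_\Gamma$, which has dimension $2\nu$ over $\kappa$. We need three facts about $\E$.

First, $\E$ is torsion free of rank at least $2$. If $\K_1|_\Gamma$ were not saturated in $\pi^*W'|_\Gamma$, its saturation would be trivial, hence all of $\pi^*W'|_\Gamma$. Then $\E|_\Gamma$ would have dimension only $\nu$ over $\kappa$, which is absurd. So $\E|_\Gamma$ is locally free, of rank at least $2$. Since $\E$ lies in an extension of $\F$ by $\K_2$, its torsion embeds in $\F$ and therefore vanishes.

Second, $\E|_\Gamma$ is stable. It is globally generated of degree $\nu$, and it has no trivial quotient by the minimality of $W'$. So all its non-zero quotients have degree at least $\nu$.

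Third, $a'\le h^0(\E|_\Gamma)=\nu$, because $\K_1|_\Gamma$ has no sections.

Thus $a_1+2\le a'\le\nu$ and $a_2\ge2$. If $\beta_1\ge2$, then $\Delta\ge0$ and we are done. So let $z:=2-\beta_1>0$, and put $g':=g+\nu w_2$. We have $w'\le w$, since $W'=W$ if $a=4$, and $W$ is globally generated if $a>4$. Apply \eqref{eq:mukai} to $v(\E)=(a'-a_1,\,C+(w'-w_1)F,\,a'-\beta_1)$, and use \eqref{eq:two} for $h=1$. We obtain
$$2(a_1+z)\le g',\qquad a_1(2-z)+\nu w\le g'.$$
Add $\nu-4$ times the first inequality to $4$ times the second, and use $a_1+2\le\nu$. This gives
$$\nu g'\ge4\nu w+2\nu a_1+(2\nu-8-4a_1)z\ge4\nu w+2\nu a_1-2\nu z,$$
that is, $a_1+\beta_1+2w\le\frac12(g+\nu w_2)+2$. Since $a_2,\beta_2\ge2$, \eqref{eq:two} also gives $a_2+\beta_2\le\frac12(g-\nu w_2)+2$. The sum of the last two inequalities is \eqref{eq:goal}.
\end{proof}

\subsection{The components $X_1$ and $X_2$}\label{ss:X12}
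Here $d$ is arbitrary and $k,i\ge1$. Let $X_1$ be the closure of the set of stable extensions of a line bundle by $A^{k-1}$. For $k\ge2$, let $X_2$ be the closure of the set of stable bundles containing $f^*W$, for some $W$ of rank $2$ and degree $k-2$. Both sets lie in $B^k_d$, and they are irreducible if non-empty. For general members of $X_2$ we may take $W$ balanced.

By Lemma \ref{lem:elm}(b), $X_2$ is non-empty if and only if $(D_2)$ holds. Clearly $(D_1)$ is necessary for $X_1$ to be non-empty. Counting extensions for $X_1$, and inclusions modulo $\Aut(W)/\CC^*$ for $X_2$, we find
\begin{equation}\label{eq:dimX}
\begin{aligned}
\dim X_1&\le g+(d-2\nu(k-1)+g-2)=\rho_1,\\
\dim X_2&\le2(d-\nu(k-2))-3=\rho_2.
\end{aligned}
\end{equation}
Equality holds if some member has $h^0=k$ and width $1$, resp.\ $2$, since such a bundle determines its presentation.

\begin{proposition}\label{prop:X12}
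Let $a\in\{1,2\}$. Assume $(D_a)$, and assume either $k=a$, or $k>a$ and $i\ge2\nu-a$. Then $X_a$ is a generically smooth component of $B^k_d$ of dimension $\rho_a$. Its general member has width $a$ and satisfies $(\dagger)$.
\end{proposition}

\begin{proof}
Let $W$ be balanced of rank $a$ and degree $w=k-a$, with highest summand $\Oc(c)$. Put $\F':=f^*W$ if $a=2$. If $a=1$, put $\F':=A^w\oplus L_0$ with $\deg L_0<-\nu$. Let $\F\supset\F'$ be general of degree $d$. By Lemma \ref{lem:elm}(b) it is stable, and it lies in $X_a$.

If $w=0$, Lemma \ref{lem:elm}(a) gives $h^0(\F)=k$. Let $w>0$. Then $d\ge2\nu c+1$, $i\ge2\nu-2$ and $k\le2(c+1)$, so
$$2g-2=d+i-k\ge2(\nu-1)(c+1)-1.$$
By \eqref{eq:ballico}, $h^0(\F')=k$ and $h^0(\F'\otimes A)=k+a$. Since $\chi(\F\otimes A)=k-i+2\nu\le k+a$, Lemma \ref{lem:elm}(a) gives the same values for $\F$. Hence $H^0((f_*\F/W)(1))=0$.

In both cases $\F$ has width $a$ and satisfies $(\dagger)$. As $f^*W\to\F$ is injective, Lemma \ref{lem:width}(c) gives $\dim T_\F B^k_d=\rho_a=\dim X_a$.
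\end{proof}

\subsection{The components $X_3$ and $Y_{j,t}$}\label{ss:X3}
Let $k\ge3$ and $w:=k-3$. Until Proposition \ref{prop:X3}, the degree $d$ is arbitrary. By a {\em pair} we mean a bundle $\F$ of degree $d$ with a subsheaf $W\subset f_*\F$ of rank $3$ and degree $w$, such that $f^*W\to\F$ has rank $2$. The image $\F'$ has some colength $t$ in $\F$, and we have
\begin{equation}\label{eq:G}
0\to G^{-1}\to f^*W\to\F'\to0,\qquad\deg G=d-t-\nu w.
\end{equation}
The first map corresponds to a map $\varphi:U:=W^*\to f_*G$. Let $I$ be its image and $r$ its rank. Injectivity of $W\to f_*\F$ is equivalent to $r\ge2$. Conversely, any $\varphi$ of rank at least $2$ with $f^*U\to G$ surjective defines $\F'$, and any $\F\supseteq\F'$ then gives a pair.

If $r=2$, write $\ker\varphi=\Oc(-j)$. Then $\deg I=j-w$, and there is an exact sequence
\begin{equation}\label{eq:Aj}
0\to N\to\F'\to A^j\to0,\qquad N=G\otimes A^{w-j}.
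\end{equation}
Here $d-2\deg N=s_{j,t}$, so $s_{j,t}>0$ if $\F$ is stable.

\begin{lemma}\label{lem:count}
Consider pairs with $\F$ stable.
\begin{enumerate}
\item[(a)] Those with $r=3$ and given $t$ depend on at most $\rho_3-t$ parameters. For $t=0$ they are parametrized by an open subset of $\G^3(d-\nu w,-w)$, for which $\lambda=\rho_3$.
\item[(b)] Those with $r=2$ and given $(j,t)$ lie over $\G^2(d-t-\nu w,j-w)$, for which $\lambda=\sigma_{j,t}$. Over each component they form an irreducible family of dimension $\rho_3+\epsilon_j$, unless there are none.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The point $(G,I)$ depends on $\lambda(3,d-t-\nu w,-w)=\rho_3-3t$ parameters, and $\F\supseteq\F'$ depends on $2t$ more.

(b) The extensions $0\to\Oc(-j)\to U\to I\to0$ form a vector bundle stack over $\G^2$, of relative dimension $-\chi(I,\Oc(-j))=3j-w-2$. The choice of $\F$ is smooth with irreducible fibres of dimension $2t$. When $\F$ is stable, the pair has only scalar automorphisms. So these data have no automorphisms, and rescaling $\Oc(-j)$ acts freely on them, with the isomorphism classes of pairs as orbits. The dimension is therefore $\sigma_{j,t}+3j-w-3+2t=\rho_3+\epsilon_j$.
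\end{proof}

We define $X_3$ as the closure of the set of stable $\F$ arising with $r=3$ and $t=0$. For $(j,t)$ as in \eqref{eq:jt}, we define $Y_{j,t}$ in the same way from the families in (b).

\begin{lemma}\label{lem:general}
Assume either that $r=3$, $t=0$ and $\G^3(d-\nu w,-w)\neq\emptyset$, or that $r=2$ and \eqref{eq:jt} holds. For general data over any component of $\G^r$:
\begin{enumerate}
\item[(a)] $W$ is a balanced subbundle of $f_*\F$;
\item[(b)] $h^1(G\otimes\F)$ equals $0$ if $r=3$, and $\epsilon_j$ if $r=2$;
\item[(c)] $\F$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $r=3$, $W=I^*$ is balanced by Lemma \ref{lem:G}. For $r=2$ we have
\begin{equation}\label{eq:3j}
3j-w-1=\epsilon_j+\sigma_{j,t}+s_{j,t}\ge1.
\end{equation}
Let $u_1\le u_2\le u_3$ be the splitting type of the balanced bundle of rank $3$ and degree $-w$. Let $e_1\le e_2$ be that of the balanced bundle $I$. By \eqref{eq:3j}, $u_2+u_3\le e_1+e_2$, hence $u_2\le e_1$ and $u_3\le e_2$. A bidiagonal matrix of powers of the two coordinates then gives a surjection $\bigoplus\Oc(u_h)\to I$. So the general $U$ is balanced, and $U\to I$ is a general map.

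Suppose that a non-zero $v\in W_x$ vanishes in the fibre of $f_*\F'$ at $x\in\PP^1$. Then $v$ spans $G^{-1}$ along the scheme $f^{-1}(x)$, so $\varphi$ has rank at most $1$ at $x$. This contradicts Lemma \ref{lem:G}(a). Passing from $\F'$ to $\F$ kills a general line in a summand $\F'_p$ of $(f_*\F')_x$, for $t$ general points $x$. The space $W_x$ maps onto $\F'_q$ for another point $q$ over $x$, so it meets $\F'_p$ in dimension at most $1$. Hence it misses the general line, and $W$ is a subbundle.

\smallskip
(b) By \eqref{eq:G}, $H^1(G\otimes\F')$ is the cokernel of $H^1(\Oc_C)\to\Ext^1(U,f_*G)$. This map factors through $\Ext^1(f_*G,f_*G)$. By Theorem \ref{thm:HBN}(a), its cokernel is $\Ext^1(\ker\varphi,f_*G)$. This vanishes if $r=3$.

If $r=2$, it equals $H^1((f_*G)(j))=H^1(R(j))$, since $I(j)$ is balanced of positive degree by \eqref{eq:3j}. The bundle $R(j)$ is balanced with $\chi=-\epsilon_j-t\leq 0$. So $h^1(G\otimes\F')=\epsilon_j+t$, and Lemma \ref{lem:elm}(a) applies.

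\smallskip
(c) First let $t=0$, and fix the balanced bundle $W$. Our quotients $f^*W\to\F$ form a family of dimension at least $\rho_3+8$. For $r=3$ this is clear. For $r=2$ the dimension is $\sigma_{j,0}+\hom(U,I)-1\ge\rho_3+\epsilon_j+8$.

Suppose that the general one fits in $0\to N'\to\F\to L\to0$, with $n:=\deg N'\ge\ell:=\deg L$. Given the surjection $f^*W\to L$, the subbundle $G^{-1}$ of its kernel is a point of a Quot scheme with tangent space $H^0(G\otimes N')$. Note that $\deg(G\otimes N')=d+n-\nu w\ge3\ell-\nu w$. We distinguish three cases, according to the kernel of $W\to f_*L$.

{\em The kernel has rank $2$.} Then $r=2$ and $L=A^j$, which contradicts $s_{j,0}>0$.

{\em The kernel is zero.} By Lemma \ref{lem:G}, $\lambda=\lambda(3,\ell,w)=3\ell-2g-6-\nu w\ge0$, so $G\otimes N'$ is non-special. The quotients $L$ depend on at most $\lambda+8$ parameters. Our family therefore has dimension at most
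$$\lambda+8+\chi(G\otimes N')=\rho_3+8-(n-\ell)-(g-1),$$
a contradiction.

{\em The kernel is $\Oc(c)$.} Put $\tau:=w-3c$, so that $\tau\ge-2$. The induced map $A^c\to N'$ vanishes on a divisor of degree $m:=n-\nu c$. By Lemma \ref{lem:G}, $\lambda=\lambda(2,\ell,w-c)=2\ell-g-2-\nu(w-c)\ge0$. With $M:=\omega_C\otimes(G\otimes N')^{-1}$, this gives
\begin{equation}\label{eq:mM}
2m\ge g+2+\nu\tau,\qquad2\deg M\le g-10-\nu\tau.
\end{equation}
As $W$ is balanced, $\hom(W,W/\Oc(c))=\tau+6$. So the quotients $L$ depend on at most $\lambda+\tau+5$ parameters, and for some $M$ as above our family has dimension at most
$$\lambda+\tau+5+h^0(G\otimes N')=\rho_3+8-(m-\tau-2)+h^0(M).$$
Hence $2h^0(M)\ge2(m-\tau-2)\ge g-2+(\nu-2)\tau$.

If $\tau\ge0$, this contradicts $h^0(M)\le\deg M+1$ and \eqref{eq:mM}.

If $\tau=-1$, then $2h^0(M)\ge g-\nu\ge2$ and $2\deg M\le g+\nu-10$. By \eqref{eq:gon} we must have $h^0(M)=1$. Then $(g,\nu)=(5,3)$ and $\deg M<0$, which is absurd.

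If $\tau=-2$, then $m>0$ by \eqref{eq:mM}, and $W=\Oc(c)\oplus\Oc(c-1)^{\oplus2}$. The zeros of $A^c\to\F$ are the common zeros of the two sections of $G\otimes A^{c-1}$ given by $\Oc(1-c)^{\oplus2}\subset U$. For $r=3$ these are general sections of $G\otimes A^{c-1}$, which is base point free by Theorem \ref{thm:HBN}(c). For $r=2$ they are general sections of $I(c-1)$. This bundle is balanced of degree $j-c\ge0$, so its sections generate $G\otimes A^{c-1}$ by Lemma \ref{lem:G}(c). In both cases there is no common zero, a contradiction. This proves (c) for $t=0$.

Now let $r=2$ and $t>0$, and put $s':=s_{j,t}-t=\deg\F'-2\deg N$. If $s'>0$, then $(j,0)$ satisfies \eqref{eq:jt} in degree $d-t$, so $\F'$ is stable. If $s'\le0$, then $s_1(\F')=s'$ by \eqref{eq:Aj}. In that case $\F'$ is not the sum of two copies of a line bundle, for otherwise $N\cong A^j$ and $G$ would be a power of $A$. In both cases $\F$ is stable by Lemma \ref{lem:elm}(b).
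\end{proof}

\begin{proposition}\label{prop:X3}
Under the hypotheses of Theorem \ref{thm:main}, each family in Lemma \ref{lem:general} gives a generically smooth component of $B^k_d$. Its general member has width $3$, and its dimension is $\rho_3$ if $r=3$, and $\rho_3+\epsilon_j$ if $r=2$.
\end{proposition}

\begin{proof}
For a general pair, $Q:=f_*\F/W$ is locally free. It suffices to prove that $H^0(Q)=0$, and that $H^0(Q(1))=0$ if $k\ge4$. Indeed, $\F$ then has $h^0=k$ and width $3$, satisfies $(\dagger)$, and determines the pair. By Lemmas \ref{lem:width}(c), \ref{lem:count} and \ref{lem:general}(b), the family has the same dimension as $T_\F B^k_d$.

{\em Case $\nu\ge4$, $k\ge4$.} The preimage of a subsheaf $\Oc(-1)\subset Q$ would have rank $4$ and $\chi=k$. This contradicts Proposition \ref{prop:K3}.

{\em Case $\nu\ge4$, $k=3$.} If $d\le g+1$, a subsheaf $\Oc\subset Q$ is excluded in the same way. This covers $r=2$, since $j\ge1$ by \eqref{eq:3j} and $\epsilon_j\ge0$.

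If $d>g+1$, start from a general member of $X_3$ in degree $g+1$, where $\rho_3=g-3>0$. By Lemma \ref{lem:elm}, a general bundle of degree $d$ containing it is stable, with $h^0=3$ and no section after twisting by $A^{-1}$. So a component of $B^3_d$ through this bundle has general member of width $3$. By Proposition \ref{prop:only} below, whose proof is independent of this one, that component is the irreducible locus $X_3$. Hence the general member of $X_3$ has $h^0=3$.

{\em Case $\nu=3$.} By duality for $f$, we have $f_*(\omega_C\otimes\F^*)=(f_*\F)^*(-2)$. It contains the rank $3$ subbundle $W^\perp=Q^*(-2)$, of degree $i-3\ge0$.

Let $\mu$ be the largest rank of $W\cap f_*N$ over all line subbundles $N\subset\F$. Then $\mu=3$ if $f^*W\to\F$ has rank $1$, $\mu=2$ for a pair with $r=2$, and $\mu=1$ for a pair with $r=3$. Two $3$-dimensional subspaces of a $6$-dimensional space meet in the same dimension as their annihilators. So $\mu$ is preserved by $(\F,W)\mapsto(\omega_C\otimes\F^*,W^\perp)$. This involution therefore takes our family injectively to a family of pairs for $(i,4g-4-d)$, with the same $r$.

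For $\nu=3$ we have $\rho_3=4g+6-3(k+i)$ and $\epsilon_j=k+i-g-3$. Both are symmetric in $k$ and $i$, and independent of $j$. Comparing dimensions with Lemma \ref{lem:count}, the image is dense in one of the families of Lemma \ref{lem:general} for $(i,4g-4-d)$. So $W^\perp$ is balanced for the general pair. Its summands then have degree $\ge0$, and those of $Q$ have degree $\le-2$.
\end{proof}

\subsection{No other components}\label{ss:noother}

\begin{proposition}\label{prop:only}
Let $d$ be arbitrary and $k,i\ge1$. Let $Z$ be a component of $B^k_d$ whose general member has width $a\le3$. If $a\le2$, then $Z=X_a$ and the hypotheses of Proposition \ref{prop:X12} hold. If $a=3$, then $Z$ comes from one of the families in Lemma \ref{lem:general}.
\end{proposition}

\begin{proof}
Let $\F\in Z$ be general. By Lemma \ref{lem:width}, $h^0(\F)=k$ and $\dim Z\ge\rho_a$.

Suppose first that $f^*W\to\F$ has rank $1$. Let $N$ be the saturation of its image, and put $s:=d-2\deg N>0$. Then $(N,W)$ lies in $\G^a(\deg N,w)$, of dimension $\lambda\ge0$. The line bundle $\F/N$ depends on $g$ parameters, and the extension on $s+g-2$. So $\dim Z\le\lambda+s+2g-2$. On the other hand $\rho_a=2\lambda+as+2g-3+a^2$ by \eqref{eq:rho}. Thus
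$$\lambda+(a-1)s+a^2-1\le0.$$
It follows that $a=1$ and $0=\lambda=\deg N-\nu w$. Hence $N=A^w$ and $Z=X_1$.

If $f^*W\to\F$ has rank $2$ and $a=2$, then $Z=X_2$. In both cases $X_a\ne\emptyset$, so $(D_a)$ holds. By \eqref{eq:dimX}, $\rho_a\ge\dim Z\ge\rho^k_d$, which means $k=a$ or $i\ge2\nu-a$.

Finally, let the rank be $2$ and $a=3$, so that $(\F,W)$ is a pair. By Lemma \ref{lem:count}, the inequality $\dim Z\ge\rho_3$ forces $t=0$ if $r=3$, and $\epsilon_j\ge0$ if $r=2$. In the latter case $\sigma_{j,t}\ge0$ by Lemma \ref{lem:G}, and $s_{j,t}>0$ by stability. The irreducible family containing $(\F,W)$ maps into $B^k_d$, so the closure of its image is $Z$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main2}]
By Propositions \ref{prop:X12}, \ref{prop:X3} and \ref{prop:only}, the components of width at most $3$ are those in (i)--(iii), and they are generically smooth. Lemma \ref{lem:G} says when $\G^3$ and $\G^2$ are non-empty or irreducible. The components are pairwise distinct, because a general member determines its width and, for width $3$, the data $r,j,t,G,I$.

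If $k\le3$, the width is at most $3$. The same holds if $\nu\ge4$, $k\ge4$ and $d\le g+2k-7$, by Proposition \ref{prop:K3}.

It remains to consider $\nu=3$ and components of width at least $4$. Here $i\ge k\ge4$. The width of $\omega_C\otimes\F^*$ is the number of summands of $f_*\F$ of degree $\le-2$, so it is some $a\in\{1,2\}$. Proposition \ref{prop:only}, applied to $B^i_{4g-4-d}$, shows that the component is as in (iv). Conversely, each locus in (iv) is a generically smooth component by Proposition \ref{prop:X12}. By $(\dagger)$ its general member has width $6-a\ge4$, so it differs from all the others.
\end{proof}

\subsection{The bound is sharp}

\begin{proposition}\label{prop:sharp}
Let $\nu=4$, let $g\ge8$ be even, let $k$ be a positive multiple of $4$, and let $d=g+2k-6\le2g-2$. For every integer $\alpha$ with $1\le\alpha\le g/8$, the locus $B^k_d$ has at least $\binom{g/2}{4\alpha}$ generically smooth components of dimension $4\alpha-3$ whose general member has width $4$.
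\end{proposition}

\begin{proof}
{\em A nodal model.} By Lemma \ref{lem:G}, $\G:=\G^2(\frac g2+1,0)$ is finite and non-empty. Every $L$ in $\G$ is a base point free pencil, and $f_*L=\Oc^{\oplus2}\oplus R$ with $R$ balanced. Its Petri map is injective by Theorem \ref{thm:HBN}(a), so $h^1(L^2)=0$ by the base point free pencil trick. Also $\G^2(e,0)=\emptyset$ for $e\le g/2$. Hence an effective divisor of degree at most $g/2$ which contains no fibre of $f$ does not move.

Fix $L\in\G$. Since $f$ does not factor, $|L|$ and $|A|$ map $C$ birationally onto a curve in $\PP^1\times\PP^1$. As $f$ is general and $\G$ is finite, this curve is general in a component of the Severi variety. So it is nodal (\cite{Ha}; see also \cite[Theorem B]{DS}), with $g/2$ nodes.

For a set $J$ of nodes, let $D_J\subset C$ be its preimage. If $D$ is the preimage of all the nodes, adjunction gives $\omega_C\otimes L^{-2}=A^{g/2-1}(-D)$. This bundle has no sections, so the nodes lie in distinct fibres of $f$.

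\smallskip
{\em The bundles.} Choose a set $J=J_1\sqcup J_2$ of nodes with $|J_1|=|J_2|=2\alpha$, and put $H:=L\otimes A^\alpha$. For non-zero linear forms $\xi=(\xi_z)_{z\in J}$ on $\CC^2$, define
$$\F_\xi:=\ker\Bigl(H\otimes\CC^2\to\bigoplus_{z\in J}H|_{D_z}\Bigr).$$
This bundle has degree $g+2$. Each node imposes a single condition on $\Oc(\alpha)^{\oplus2}\otimes\CC^2\subset f_*H\otimes\CC^2$. So $f_*\F_\xi$ contains a subsheaf $W$ of rank $4$ and degree $0$.

Take $\xi_z$ to be the $h$-th coordinate for $z\in J_h$. Then $\F_\xi=L_1\oplus L_2$ with $L_h:=H(-D_{J_h})$, and the same count shows that $L_h\in\G$. By semicontinuity, for general $\xi$ we have $W=\Oc^{\oplus4}$, the quotient $f_*\F_\xi/W$ is balanced, and $\F_\xi$ is semistable with $h^0=4$. Since $h^0(D_{J_h})=1$, we also get $\hom(\F_\xi,H)=2$. So $\F_\xi$ determines the points $[\xi_z]\in\PP^1$ up to $PGL_2$, and the family has dimension $4\alpha-3$.

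Suppose that the general $\F_\xi$ is not stable. Its two Jordan--H\"older factors specialize to $L_1$ and $L_2$. So each has exactly two sections, and none after twisting by $A^{-1}$. They therefore lie in the finite scheme $\G$, and so they equal $L_1$ and $L_2$. Say $L_1\subset\F_\xi$. The inclusion is given by a non-zero vector of $\Hom(L_1,H\otimes\CC^2)=\CC^2$ killed by $\xi_z$ for all $z\in J_2$. This is impossible for general $\xi$.

\smallskip
{\em The tangent space.} The bundle $\F:=\F_\xi\otimes A^{k/4-1}$ is stable of degree $d$. Since $i\ge4$, it has $h^0=k$ and width $4$, and it satisfies $(\dagger)$. Here $\rho_4=-3$. By Lemma \ref{lem:width}(c) and specialization to $L_1\oplus L_2$,
$$\dim T_\F B^k_d\le-3+2h^1(L_1\otimes L_2).$$

Let $P$ be the blow-up of $\PP^1\times\PP^1$ at the nodes, with exceptional curves $E_z$. Denote the two rulings again by $L$ and $A$. The class $\Lambda:=2L+2\alpha A-\sum_{z\in J}E_z$ restricts to $L_1\otimes L_2$ on $C$. Because $L_h\in\G$, the set $J_h$ imposes independent conditions on $|L+\alpha A|$, and the resulting pencil has no base point at the other nodes. Taking products, $J$ imposes independent conditions on $|2L+2\alpha A|$. Thus $H^1(P,K_P-\Lambda)=H^1(P,\Lambda)^*=0$, and
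$$h^1(L_1\otimes L_2)\le h^0(P,K_P+C-\Lambda)=h^0\Bigl(P,(\tfrac g2-1-2\alpha)A-\sum_{z\notin J}E_z\Bigr)=2\alpha.$$
So $\dim T_\F B^k_d\le4\alpha-3$, and the family is dense in a generically smooth component.

The determinant is constant on this component, equal to a fixed twist of $\Oc_C(-D_J)$. If $J'\ne J$ has the same size, then $D_{J\setminus J'}$ has degree at most $g/2$ and does not move. Hence $D_J\not\sim D_{J'}$, and different sets $J$ give different components.
\end{proof}

\begin{thebibliography}{CJLLV}

\bibitem[BF]{BF} B. Bakker, G. Farkas, {\em The Mercat conjecture for stable rank 2 vector bundles on generic curves}, arXiv:1511.03253.

\bibitem[Ba]{Ba} E. Ballico, {\em A remark on linear series on general $k$-gonal curves}, Boll. Un. Mat. Ital. A (7) 3 (1989), 195--197.

\bibitem[CFK1]{CFK1} Y. Choi, F. Flamini, S. Kim, {\em Brill-Noether loci of rank two vector bundles on a general $\nu$-gonal curve}, arXiv:1702.00918.

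\bibitem[CFK2]{CFK2} Y. Choi, F. Flamini, S. Kim, {\em Complete classification of irreducible components of the Brill-Noether locus of rank-$2$ vector bundles of degree $d$ and speciality $2$ on a general $\nu$-gonal curve}, arXiv:2503.04132.

\bibitem[CFK3]{CFK3} Y. Choi, F. Flamini, S. Kim, {\em Universal extension spaces and modular maps: unveiling irreducible components of Brill-Noether loci of stable bundles on a general $\nu$-gonal curve}, arXiv:2602.19321.

\bibitem[CJ]{CJ} K. Cook-Powell, D. Jensen, {\em Components of Brill-Noether loci for curves with fixed gonality}, arXiv:1907.08366.

\bibitem[CJLLV]{CJLLV} K. Cook-Powell, D. Jensen, E. Larson, H. Larson, I. Vogt, {\em The embedding theorem in Hurwitz--Brill--Noether theory}, arXiv:2303.15189.

\bibitem[DS]{DS} T. Dedieu, E. Sernesi, {\em Equigeneric and equisingular families of curves on surfaces}, Publ. Mat. 61 (2017), 175--212.

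\bibitem[FFR]{FFR} G. Farkas, S. Feyzbakhsh, A. Rojas, {\em Hurwitz-Brill-Noether theory via K3 surfaces and stability conditions}, arXiv:2505.19890.

\bibitem[Ha]{Ha} J. Harris, {\em On the Severi problem}, Invent. Math. 84 (1986), 445--461.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\em The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[JK]{JK} T. Johnsen, A. L. Knutsen, {\em K3 projective models in scrolls}, arXiv:math/0108183.

\bibitem[LN]{LN} H. Lange, M. S. Narasimhan, {\em Maximal subbundles of rank two vector bundles on curves}, Math. Ann. 266 (1983), 55--72.

\bibitem[Lar]{Lar} H. Larson, {\em A refined Brill-Noether theory over Hurwitz spaces}, Invent. Math. 224 (2021), 767--790.

\bibitem[LLV]{LLV} E. Larson, H. Larson, I. Vogt, {\em Global Brill--Noether theory over the Hurwitz space}, arXiv:2008.10765.

\bibitem[Lau]{Lau} G. Laumon, {\em Fibr\'es vectoriels sp\'eciaux}, Bull. Soc. Math. France 119 (1991), 97--119.

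\bibitem[Laz]{Laz} R. Lazarsfeld, {\em Brill-Noether-Petri without degenerations}, J. Differential Geom. 23 (1986), 299--307.

\bibitem[Mu]{Mu} S. Mukai, {\em Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984), 101--116.

\bibitem[Sun]{Sun} N. Sundaram, {\em Special divisors and vector bundles}, T\^ohoku Math. J. 39 (1987), 175--213.

\bibitem[Te]{Te} M. Teixidor i Bigas, {\em Brill-Noether theory for vector bundles of rank 2}, T\^ohoku Math. J. 43 (1991), 123--126.

\end{thebibliography}

\end{document}
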